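\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[top=2.5cm,left=2cm,right=2cm,bottom=4.0cm]{geometry}

\title{Modular forms on $\mathrm{SU}(d,1)$ with small fractional weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}
\maketitle

\begin{abstract}
Freitag and Hill found holomorphic modular forms of weight $\frac13$ on congruence subgroups of $\SU(2,1)$.
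We show that there are none on congruence subgroups of $\SU(d,1)$ for $d\ge5$.
Our main result is that the weight $w$ of any non-zero holomorphic form of congruence level lies within $12e^{7w-d/200}$ of an integer.
It follows that, for each denominator $b>1$ which occurs at all, the least weight with denominator $b$ grows linearly in $d$.
This is an analogue in rank one of the theorem on singular weights of Siegel modular forms.
The bounds are independent of the level, the multiplier system and the number field.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Freitag and Hill \cite{FH} constructed holomorphic modular forms of weight $\frac13$ on congruence subgroups of $\SU(2,1)$, and drew attention to the problem of fractional weight forms of congruence level on $\SU(d,1)$ for $d>2$.
In this paper we determine, up to a constant factor, how small the weight of such a form can be.

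The model is the theory of singular forms, due to Resnikoff \cite{Res} and Freitag \cite{Fr}.
A Siegel modular form of degree $n$ and weight less than $\frac{n-1}2$ must have weight in $\frac12\Z$.
This restriction is already visible on the real group, since the other weights in that range do not give unitary representations \cite{Wal}.
For $\SU(d,1)$ the real group imposes no restriction, because every positive weight gives a unitary representation of the universal cover.
We shall see that a restriction of the same kind holds nevertheless, for arithmetic reasons.

\paragraph{Notation.}
Let $d\ge2$, and let $\SU(d,1)$ be defined by the Hermitian matrix $\mathrm{diag}(1,\dots,1,-1)$.
An element $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, with $D\in\C$, acts on the unit ball $\cB\subset\C^d$ by
\[
g*z=\frac{Az+B}{j(g,z)},\qquad j(g,z)=Cz+D,
\]
and we have $1-|g*z|^2=(1-|z|^2)\,|j(g,z)|^{-2}$.

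Every arithmetic lattice in $\SU(d,1)$ comes from a unitary group $\bU$ over a totally real field $F$.
This group is attached to a central simple algebra of degree $d+1$ over a CM extension $E$ of $F$, with an involution of the second kind.
It is isomorphic to $\U(d,1)$ at one real place and is compact at the others.
A \emph{congruence subgroup} of $\SU(d,1)$ means a lattice containing a principal congruence subgroup of the derived group of some such $\bU$.
It may be cocompact or not.

Weights are normalized as in \cite{FH}, so that the canonical bundle has weight $d+1$.

\begin{definition}
Let $\Gamma$ be a lattice in $\SU(d,1)$ and let $w=\frac rb$ be rational.
A \emph{multiplier system} of weight $w$ is a function $\ell:\Gamma\times\cB\to\C^\times$, holomorphic in the second variable, such that
\[
\ell(\gamma\delta,z)=\ell(\gamma,\delta*z)\,\ell(\delta,z),\qquad
\ell(\gamma,z)^b=\chi(\gamma)\,j(\gamma,z)^r
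\]
for some character $\chi:\Gamma\to\C^\times$.
A \emph{modular form} of weight $w$ and level $\Gamma$ is a holomorphic function $f$ on $\cB$ with $f(\gamma*z)=\ell(\gamma,z)f(z)$ for some such $\ell$.
\end{definition}

The character $\chi$ is arbitrary.
It need not have finite order, and if it does, its kernel need not be a congruence subgroup.
We write $\|w\|$ for the distance from $w$ to the nearest integer.

\paragraph{Statement of results.}
Our main result says that small weights are integers, up to an exponentially small error.

\begin{theorem}
\label{thm:main}
Suppose that a congruence subgroup of $\SU(d,1)$ has a non-zero modular form of weight $w>0$. Then
\[
\|w\|\le 12\,e^{7w-d/200}.
\]
\end{theorem}

For a fixed denominator, this gives the correct order of magnitude of the least weight.

\begin{corollary}
\label{cor:linear}
Let $b>1$.
If a non-zero modular form on a congruence subgroup of $\SU(d,1)$ has weight $w>0$ with denominator $b$, then
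\[
w\ge\frac d{1400}-\frac{\log(12b)}7 .
\]
If some congruence subgroup of $\SU(d,1)$ has a multiplier system whose weight has denominator $b$, then there is such a form with $w<2d+1$.
\end{corollary}

The case $b=2$ occurs for every $d$, by means of the metaplectic double cover.
Integral weights behave quite differently: Siegel theta constants pull back to forms of weight $1$ on Picard modular groups in every dimension.

\autoref{thm:main} has content only for large $d$.
For weights below $1$ we have a second bound, which applies in low dimensions and tends to the optimal value $1$.

\begin{theorem}
\label{thm:small}
Let $d\ge3$, and suppose that a congruence subgroup of $\SU(d,1)$ has a non-zero modular form of weight $w>0$.
Then $w>\frac{d-4}{d+2}$. Furthermore
\[
w>\tfrac13\ \text{ if }d\ge5,\qquad
w>\tfrac12\ \text{ if }d\ge8,\qquad
w>\tfrac23\ \text{ if }d\ge14 .
\]
\end{theorem}

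The difficulty in proving these results is that a fractional weight form $f$ is in general not an automorphic form on an ad\`ele group or on its metaplectic cover (see \cite{FH}).
We therefore study the function $|f(z)|^2(1-|z|^2)^w$, in which a unitary multiplier system cancels.
This is an ordinary function on the congruence quotient, and we expand it in eigenfunctions of the invariant Laplacian
\[
\Delta=-(1-|z|^2)\sum_{i,k}(\delta_{ik}-z_i\bar z_k)\frac{\partial^2}{\partial z_i\partial\bar z_k}.
\]
At congruence level, the small eigenvalues of $\Delta$ have the form $a(d-a)$ with $a$ an integer.
The following theorem, which involves no arithmetic, transfers this integrality from $a$ to $w$.

\begin{definition}
Let $\Gamma$ be a torsion-free discrete subgroup of $\SU(d,1)$, let $X=\Gamma\backslash\cB$, and let $w>0$ be real.
A non-zero holomorphic function $f$ on $\cB$ is \emph{admissible of weight $w$} if the function $u(z)=|f(z)|^2(1-|z|^2)^w$ is $\Gamma$-invariant and lies in $L^2(X)$.
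\end{definition}

\begin{theorem}
\label{thm:spectral}
Suppose that $\Gamma$ has an admissible function of weight $w$, and let $n\ge1$ be an integer with $108n\le d$.
Assume that the spectrum of $\Delta$ on $L^2(X)$ is contained in
\[
\Sigma_n=\{a(d-a):a=0,1,\dots,3n\}\ \cup\ [\,3n(d-3n),\infty).
\]
Then
\[
|\sin\pi w|\le4\pi(w+1)\,324^w\left(\tfrac9{16}\right)^n .
\]
\end{theorem}

\paragraph{Further comments and questions.}
Earlier work on fractional weights for $\SU(d,1)$ has been concerned with existence.
Hill \cite{Hill,Hill26} and Stover and Toledo \cite{ST} obtained multiplier systems of every denominator on finite index subgroups of many arithmetic lattices.
We know of no earlier lower bound for the weights of forms with arbitrary multiplier system.

Our starting point is to expand the integral of a fourfold product in two ways.
This idea is due to Bernstein and Reznikov \cite{BR}.
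Kravchuk, Maz\'a\v c and Pal \cite{KMP} and Bonifacio \cite{Bon} combined it with positivity, as in the conformal bootstrap, to bound eigenvalues of hyperbolic surfaces.
Proposition~\ref{prop:functional} below is a version of their crossing equation for the ball, and Proposition~\ref{prop:cubic} reduces for $d=1$ to the simplest bound in \cite{KMP}.
A spectral gap by itself cannot distinguish the weight $\frac43$ from the weights $1$ and $2$.
The new step is \autoref{thm:spectral}, which uses the exact positions of a number of eigenvalues proportional to $d$.

The integrality of the small eigenvalues is not our discovery.
Statements of this kind were conjectured by Burger, Li and Sarnak \cite{BLS}.
Bergeron and Clozel derived them from Arthur's conjectures \cite{BC05}, and proved them for orthogonal groups \cite{BC13}.
In \autoref{sec:purity} we repeat their deduction in the case that we need, starting from the transfer theorems of \cite{Mok,KMSW,Shin}.
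Some of the ingredients of those theorems are at present available only as preprints \cite{AGIKMS,HD}.
This is the only deep input to Theorems~\ref{thm:main} and~\ref{thm:small}, and \autoref{thm:spectral} is independent of it.

Several questions are not settled here.
We do not decide whether weight $\frac13$ occurs at congruence level for $d=3$ or $4$.
The constants in \autoref{thm:main} have not been optimized, and it would be interesting to know whether $d/1400$ may be replaced by a quantity asymptotic to $d$.
Our method says nothing about which multiplier systems exist, and it does not by itself exclude small weights with exponentially large denominator.
Finally, one may ask whether the forms of small integral weight are all theta series, as they are in the Siegel case \cite{Fr}.

\paragraph{Organization of the paper.}
\autoref{sec:background} reduces our problem to one about admissible functions, and describes the spectrum at congruence level.
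In \autoref{sec:series} we attach a power series to an admissible function and prove a functional equation for it.
The first four coefficients of this series give \autoref{thm:small}, which is proved in \autoref{sec:small}.
In \autoref{sec:main} we use its first $2n$ coefficients to prove Theorems~\ref{thm:spectral} and~\ref{thm:main}.

\section{Background on SU(d,1)}
\label{sec:background}

This section contains all of the arithmetic in the paper.
Lemma~\ref{lem:admissible} turns a modular form of small weight into an admissible function, and Proposition~\ref{prop:purity} locates the spectrum.
Every congruence subgroup contains a neat one, so we are free to assume that our levels are neat.

\subsection{Unitary multiplier systems}

We call a multiplier system $\ell$ of weight $w$ \emph{unitary} if $|\ell|=|j|^w$.

\begin{lemma}
\label{lem:admissible}
Let $\Gamma$ be a neat congruence subgroup with a multiplier system $\ell$ of weight $w$.
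Then $\Gamma$ has a unitary multiplier system of weight $w$.
If there is a non-zero modular form for $\ell$ and $0<w<\frac d2$, then $\Gamma$ has an admissible function of weight $w$.
\end{lemma}

\begin{proof}
We have $|\ell(\gamma,z)|=e^{\kappa(\gamma)}|j(\gamma,z)|^w$ for a homomorphism $\kappa:\Gamma\to\R$.
Let $\bar X$ be the smooth projective toroidal compactification of $X$ (see \cite{AMRT}), with $\bar X=X$ if $X$ is compact.
Its fundamental group is the quotient of $\Gamma$ by the normal subgroup generated by the centres of the cusp stabilizers.
Since $d\ge2$, each stabilizer is a lattice in a Heisenberg group, so its commutator subgroup has finite index in its centre.
Hence $\kappa$ defines a class in $H^1(\bar X,\R)$.

By Hodge theory, this class is the real part of the class of a holomorphic $1$-form.
Let $h$ be a primitive of that form on $\cB$.
Then $c(\gamma)=h(\gamma*z)-h(z)$ is a homomorphism $\Gamma\to\C$ with real part $\kappa$.
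The multiplier system $e^{-c}\ell$ is unitary, and multiplication by $e^{-h}$ takes forms for $\ell$ to forms for $e^{-c}\ell$.

Now let $f\ne0$ be a form for a unitary multiplier system, so that $u$ is $\Gamma$-invariant.
If $X$ is compact then we are done.
Near a cusp, use Siegel domain coordinates with height $y$.
In these coordinates $u=|\tilde f|^2y^w$, where $\tilde f$ is holomorphic and transforms by a unitary character of the cusp stabilizer.
The Fourier--Jacobi coefficients of $\tilde f$ of negative index are sections of negative line bundles on an abelian variety of dimension $d-1$, and so they vanish (Koecher's principle).
Thus $\tilde f$ is bounded for $y\ge1$.
The invariant measure is $y^{-d-1}dy$ times a finite measure on the cross-section, so $u\in L^2(X)$ when $2w<d$.
\end{proof}

In large weight, the classical construction provides forms.

\begin{lemma}
\label{lem:poincare}
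If a congruence subgroup $\Gamma$ has a multiplier system of weight $w_0$, then for every $w\in w_0+\Z$ with $w>2d$ there is a non-zero modular form of weight $w$ on some congruence subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is neat.
By Lemma~\ref{lem:admissible}, after multiplying by a power of $j$, there is a unitary multiplier system $\ell$ of weight $w$.
Since $\frac w2>d$, the series
\[
\sum_{\gamma\in\Gamma}|\ell(\gamma,z)|^{-1}=(1-|z|^2)^{-w/2}\sum_{\gamma\in\Gamma}(1-|\gamma*z|^2)^{w/2}
\]
converges locally uniformly.
Therefore $\sum_{\gamma\in\Gamma'}\ell(\gamma,z)^{-1}$ is a modular form of level $\Gamma'$ for every congruence subgroup $\Gamma'\subset\Gamma$.
Its value at $0$ tends to $1$ as $\Gamma'$ runs through a decreasing sequence with trivial intersection.
\end{proof}

\subsection{The spectrum at congruence level}
\label{sec:purity}

We shall use the following consequence of the transfer from unitary groups to general linear groups.
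Let $\pi$ be an irreducible representation in the discrete automorphic spectrum of $\bU$, and let $v$ be a real place of $F$.
Write $S_m$ for the $m$-dimensional irreducible representation of $\SL_2(\C)$.
Then there is a representation
\[
\psi_v=\bigoplus_i\ z^{\alpha_i}\bar z^{\beta_i}\boxtimes S_{m_i},\qquad \alpha_i-\beta_i\in\Z,
\]
of $\C^\times\times\SL_2(\C)$, of dimension $d+1$, with the following properties.
\begin{enumerate}
\item[(a)] For each $i$ we have $|\Re(\alpha_i+\beta_i)|<1$.
\item[(b)] The numbers $\alpha_i+\frac{m_i-1}2-l$, for $0\le l<m_i$, form the infinitesimal character of $\pi_v$.
The numbers $\beta_i+\frac{m_i-1}2-l$ form its negative.
\item[(c)] A summand with $\beta_i=-\alpha_i$ and $2\alpha_i+m_i-1\not\equiv d\bmod2$ occurs with even multiplicity.
\end{enumerate}
Here $\psi_v$ is the localization of the global parameter, for the quasi-split inner form of $\bU$ and the standard base change embedding, which is attached to $\pi$ in \cite[Section~3.3]{KMSW}.
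We do not need the multiplicity formula.
The localization is conjugate self-dual of sign $(-1)^d$ by \cite[Section~2.4]{Mok}, which gives (c).
Property (b) is the compatibility of the transfer with infinitesimal characters, proved in \cite{Shin}.
Property (a) holds because the local components of unitary cuspidal representations of $\GL_m$ are unitary and generic (see \cite{Vog}).

\begin{proposition}
\label{prop:purity}
Let $\Gamma$ be a neat congruence subgroup of $\SU(d,1)$.
The spectrum of $\Delta$ on $L^2(X)$ is contained in
\[
\{a(d-a):a\in\Z,\ 0\le a\le\tfrac d2\}\ \cup\ \big[\tfrac{d^2-1}4,\infty\big).
\]
\end{proposition}

\begin{proof}
The spectrum is non-negative, and below $\frac{d^2}4$ it consists of eigenvalues.
Let $\frac{d^2}4-s^2$ be an eigenvalue with $s>\frac12$.
We must show that $a=\frac d2-s$ is an integer.

Choose a compact open subgroup $K\subset\bU(\A_f)$.
The determinant of an element of $\bU(F)\cap K$ is an algebraic integer all of whose conjugates have absolute value $1$, so it is a root of unity in $E$.
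For $K$ small enough we therefore have $\bU(F)\cap K\subset\Gamma$.
Pull the eigenfunction back to the open and closed subset of $\bU(F)\backslash\bU(\A)$ which is the image of $\bU(F\otimes\R)K$, and extend it by zero.
This gives a square-integrable automorphic form.
Hence there is a discrete automorphic representation $\pi$ whose component at the non-compact place $v$ is spherical, with infinitesimal character
\begin{equation}
\label{eqn:infchar}
\big(s,\ -s,\ \tfrac{d-2}2,\ \tfrac{d-4}2,\ \dots,\ -\tfrac{d-2}2\big).
\end{equation}

Suppose that $s\notin\frac d2+\Z$.
Then $s$ and $-s$ are the only entries of (\ref{eqn:infchar}) outside $\frac d2+\Z$, and they differ by more than $1$.
By (b), the entry $s$ comes from a summand with $m_i=1$ and $\alpha_i=s$, and this summand occurs once.
The number $\beta_i$ is also an entry of (\ref{eqn:infchar}), and is congruent to $s$ modulo $\Z$.
So $\beta_i=\pm s$, and (a) forces $\beta_i=-s$.
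Now $2s=\alpha_i-\beta_i$ is an integer which is not congruent to $d$ modulo $2$.
This contradicts (c).
\end{proof}

\section{Calculus of power series}
\label{sec:series}

In this section $f$ is an admissible function of weight $w$ for an arbitrary torsion-free discrete group $\Gamma$.
We shall find linear relations among the moments of the spectral measure of $u$.
We use the notation $(c)_k=c(c+1)\cdots(c+k-1)$.

\subsection{Radial functions}

Define polynomials $p_k$ and $q_k$ in a variable $\mu$ by
\[
p_k(\mu)=\prod_{i=0}^{k-1}\frac{\mu+i(d+i)}{(i+1)(d+i)},\qquad
P_\mu(x)=\sum_{k\ge0}p_k(\mu)x^k,\qquad
P_\mu\Big(\frac x{x-1}\Big)=\sum_{k\ge0}q_k(\mu)x^k .
\]
For $\mu\ge0$ we have $p_k(\mu)\ge0$.
If $\mu=a(d-a)$ then $\mu+i(d+i)=(a+i)(d-a+i)$, so
\[
P_\mu(x)={}_2F_1(a,d-a;d;x).
\]
In particular $P_\mu$ converges for $|x|<1$.
Expanding the powers of $\frac x{x-1}$ gives $q_0=1$ and
\begin{equation}
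\label{eqn:q}
q_k=\sum_{i=1}^k(-1)^i\binom{k-1}{i-1}p_i\qquad(k\ge1).
\end{equation}

\begin{lemma}
\label{lem:radial}
Let $H(x)=\sum h_kx^k$ be holomorphic near $0$, and let $v(z)=H\big(\frac{|z|^2}{|z|^2-1}\big)$.
Then $h_k=(p_k(\Delta)v)(0)$.
\end{lemma}

\begin{proof}
On functions of $\rho=|z|^2$, the operator $\Delta$ acts as $-(1-\rho)\big(\rho(1-\rho)\partial_\rho^2+(d-\rho)\partial_\rho\big)$.
In the variable $x=\frac\rho{\rho-1}$ this becomes
\[
L=x(1-x)\partial_x^2+(d-(d+1)x)\partial_x .
\]
The coefficient of $x^k$ in $(L+k(d+k))H$ is $(k+1)(d+k)h_{k+1}$.
The lemma follows by induction on $k$.
\end{proof}

\subsection{The functional equation}

Normalize the invariant measure on $\Gamma\backslash\SU(d,1)$ so that $\int v(g*0)\,dg=\int_Xv$.
For $g\in\SU(d,1)$ let
\[
f_g(z)=j(g,z)^{-w}f(g*z),
\]
using any holomorphic branch of the power. Then
\begin{equation}
\label{eqn:fg}
u(g*z)=|f_g(z)|^2(1-|z|^2)^w .
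\end{equation}
Changing the branch, or replacing $g$ by $\gamma g$ with $\gamma\in\Gamma$, leaves $|f_g|$ unchanged, and so multiplies $f_g$ by a constant of absolute value $1$.
Hence each product $f_g(z)\overline{f_g(z')}$ is a well-defined function of $g\in\Gamma\backslash\SU(d,1)$.

By (\ref{eqn:fg}) and the invariance of the measure, $\int|f_g(z)|^4dg=(1-|z|^2)^{-2w}\int_Xu^2$.
The sub-mean value inequality then gives
\begin{equation}
\label{eqn:dominate}
\int\sup_{|z|\le r}|f_g(z)|^4\,dg<\infty\qquad(r<1).
\end{equation}
Together with Cauchy's estimates, this justifies every differentiation under an integral sign below.
It also shows that $\Delta^ku\in L^2(X)$ for all $k$.
Since $X$ is complete, $u$ lies in the domain of every power of the self-adjoint operator $\Delta$.

Let $\nu$ be the spectral measure of $u$.
It is a non-zero positive measure, supported on the spectrum of $\Delta$, and for every polynomial $p$ we have
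\[
\nu(p):=\int p(\mu)\,d\nu(\mu)=\int_X u\cdot p(\Delta)u .
\]

\begin{proposition}
\label{prop:functional}
The series $P(x)=\sum\nu(p_k)x^k$ and $Q(x)=\sum\nu(q_k)x^k$ converge for $|x|<1$.
Near $x=0$ they satisfy
\begin{equation}
\label{eqn:functional}
Q(x)=P\Big(\frac x{x-1}\Big)=(1-x)^wP(x).
\end{equation}
Furthermore, for $0\le x<1$ we have
\begin{equation}
\label{eqn:growth}
\int P_\mu(x)\,d\nu(\mu)\le(1-x)^{-w}\,\nu(1).
\end{equation}
\end{proposition}

\begin{proof}
Consider the function
\[
N(z,z')=\int u(g*z)\,u(g*z')\,dg,\qquad z,z'\in\cB .
\]
It is invariant under the diagonal action of $\SU(d,1)$, and $N\le\nu(1)$ by the Cauchy--Schwarz inequality.
Identify the unit disc with the first coordinate axis in $\cB$.
For $s,t,s',t'$ in the disc, let
\[
I(s,t,s',t')=\int f_g(s)\,f_g(t)\,\overline{f_g(\bar s')}\;\overline{f_g(\bar t')}\,dg .
\]
By (\ref{eqn:dominate}) this is holomorphic in all four variables, and it is visibly symmetric in $s'$ and $t'$.
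By (\ref{eqn:fg}),
\[
N(s,t)=(1-|s|^2)^w(1-|t|^2)^w\,I(s,t,\bar s,\bar t).
\]

The function $N(z,0)$ depends only on $|z|$.
It follows that $I(s,0,s',0)=G(ss')$ for a holomorphic function $G$ on the disc.
Setting $\Phi(x)=(1-x)^wG(x)$, we have $N(z,0)=\Phi(|z|^2)$.
An element of $\SU(d,1)$ which moves $t$ to $0$ moves $s$ to a point of norm $|s-t|/|1-s\bar t|$.
Therefore the identity
\[
(1-ss')^w(1-tt')^w\,I(s,t,s',t')=\Phi\left(\frac{(s-t)(s'-t')}{(1-st')(1-s't)}\right)
\]
holds when $s'=\bar s$ and $t'=\bar t$.
Both sides are holomorphic, so it holds on a neighbourhood of $0$ in $\C^4$.

Now put $t=s'=0$ and $x=st'$.
The left hand side becomes $I(s,0,0,t')=I(s,0,t',0)=G(x)$, and the right hand side becomes $\Phi(\frac x{x-1})$.
As $x\mapsto\frac x{x-1}$ is an involution, we obtain $\Phi(x)=G(\frac x{x-1})$.

We may thus apply Lemma~\ref{lem:radial} with $H=G$ and $v(z)=N(z,0)$.
It shows that the coefficient of $x^k$ in $G$ is
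\[
\int(p_k(\Delta)u)(g*0)\,u(g*0)\,dg=\nu(p_k).
\]
Hence $G=P$, and then $\Phi=Q$ by (\ref{eqn:q}).
This proves (\ref{eqn:functional}).
By monotone convergence the left hand side of (\ref{eqn:growth}) equals $P(x)=(1-x)^{-w}\Phi(x)$, and we have seen that $\Phi(x)\le\nu(1)$.
\end{proof}

\subsection{Linear relations}

The next lemma converts the functional equation into relations involving finitely many coefficients.

\begin{lemma}
\label{lem:symmetry}
Let $c$ be a real number other than $0,-1,-2,\dots$.
Suppose that a formal power series $H(x)=\sum h_kx^k$ satisfies $H(\frac x{x-1})=(1-x)^cH(x)$.
Define a linear form $\Lambda$ on polynomials in $t$ by
\[
\Lambda(t^k)=\frac{k!\,h_k}{(c)_k}.
\]
Then $\Lambda(\phi(t))=\Lambda(\phi(1-t))$ for every polynomial $\phi$.
\end{lemma}

\begin{proof}
We have $H(x)=\sum_k(-1)^kh_kx^k(1-x)^{-c-k}$, so
\[
h_m=\sum_{k=0}^m(-1)^kh_k\frac{(c+k)_{m-k}}{(m-k)!}.
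\]
Multiplying by $m!/(c)_m$ gives $\Lambda(t^m)=\sum_k(-1)^k\binom mk\Lambda(t^k)=\Lambda((1-t)^m)$.
\end{proof}

By (\ref{eqn:functional}), the lemma applies to $H=P$ with $c=w$.
If $w$ is not an integer, then it also applies to $H=Q$ with $c=-w$.
These two cases are the subjects of the next two sections.

\section{Weights less than one}
\label{sec:small}

In this section we use only the gap between $0$ and the rest of the spectrum.

\begin{proposition}
\label{prop:cubic}
Suppose that $\Gamma$ has an admissible function of weight $w$.
Assume that the spectrum of $\Delta$ is contained in $\{0\}\cup[(d+1)\tau,\infty)$ for some $\tau>w$. Then
\begin{equation}
\label{eqn:cubic}
(2\tau-w)(\tau-w)\le\frac{2\tau(\tau+1)}{d+2}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:symmetry} to $P$ with $c=w$, so that
\[
\Lambda(t^k)=\int\prod_{i=0}^{k-1}\frac{i+\mu/(d+i)}{i+w}\,d\nu(\mu).
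\]
The polynomials $1-2t$ and $t-3t^2+2t^3$ change sign under $t\mapsto1-t$, so $\Lambda$ vanishes on both.
The first relation gives $\int\mu\,d\nu=\frac12dw\,\nu(1)>0$.
Hence $\nu$ is not concentrated at $0$.

Write $y=\frac\mu{d+1}$, so that $\frac\mu{d+2}=y-\frac y{d+2}$.
After multiplication by $dw(w+1)(w+2)$, the second relation reads $\int\mu R(y)\,d\nu=0$, where
\begin{align*}
R(y)&=(w+1)(w+2)-3(y+1)(w+2)+2(y+1)\Big(y+2-\frac y{d+2}\Big)\\
&=(2y-w)(y-w)-\frac{2y(y+1)}{d+2}.
\end{align*}
The function $R(y)/y^2=(2-\frac wy)(1-\frac wy)-\frac2{d+2}(1+\frac1y)$ is increasing for $y\ge w$.
If $R(\tau)$ were positive, then $R$ would be positive on $[\tau,\infty)$, and $\int\mu R(y)\,d\nu$ would be positive.
Therefore $R(\tau)\le0$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:small}]
We may assume that the level is neat.
Since $d\ge3$, Proposition~\ref{prop:purity} shows that the non-zero spectrum lies in $[d-1,\infty)$.
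Let $\tau=\frac{d-1}{d+1}$.
All of the assertions are clear if $w\ge\tau$, so assume $w<\tau$.
Then there is an admissible function of weight $w$ by Lemma~\ref{lem:admissible}, and (\ref{eqn:cubic}) holds.
As $2\tau-w>\tau$, we obtain
\[
w>\tau-\frac{2(\tau+1)}{d+2}=1-\frac{6d+4}{(d+1)(d+2)}>\frac{d-4}{d+2}.
\]

For the remaining assertions we rewrite (\ref{eqn:cubic}) as
\[
\big(2(d-1)-w(d+1)\big)\big(d-1-w(d+1)\big)(d+2)\le4d(d-1).
\]
The left hand side is a decreasing function of $w\le\tau$.
The assumptions $w\le\frac13$, $w\le\frac12$ and $w\le\frac23$, in the stated ranges of $d$, would therefore give respectively
\begin{gather*}
(5d-7)(d^2-4)\le18(d^2-d),\qquad
(3d-5)(d^2-d-6)\le16(d^2-d),\\
(d-5)(d^2-4)\le9(d^2-d).
\end{gather*}
The first inequality is false for $d\ge5$, the second for $d\ge8$, and the third for $d\ge14$.
\end{proof}

The theorem has a geometric interpretation.
On projective space of dimension $d$, the anticanonical class is $d+1$ times the class of a hyperplane.
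The canonical class of a congruence ball quotient cannot be a much larger multiple of an effective class.

\begin{corollary}
Let $X$ be a compact quotient of $\cB$ by a neat congruence subgroup, with $d\ge5$.
If $K_X$ is numerically equivalent to $rD$ for an effective divisor $D$ and a rational number $r$, then $r<\frac{(d+1)(d+2)}{d-4}$.
\end{corollary}

\begin{proof}
We have $r>0$ because $K_X$ is ample. Let $w=\frac{d+1}r$.
By the $\partial\bar\partial$-lemma, $\mathcal O(D)$ has a Hermitian metric whose curvature is $\frac1r$ times that of the invariant metric on $K_X$.
In a suitable holomorphic trivialization over $\cB$, this metric is $(1-|z|^2)^w$.
The canonical section of $\mathcal O(D)$ is then a modular form of weight $w$, and we apply \autoref{thm:small}.
\end{proof}

\section{Integrality of small weights}
\label{sec:main}

We first explain the idea.
When $a$ is an integer and $d$ is large, the series $\sum q_k(a(d-a))x^k$ is close to the polynomial $(1-x)^a$.
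Under the hypothesis of \autoref{thm:spectral}, it will follow that $Q$ is close to a polynomial.
On the other hand $Q(x)=(1-x)^wQ(\frac x{x-1})$, and a non-zero polynomial can satisfy this equation only when $w$ is an integer.
We make these two steps quantitative in turn.

\subsection{An estimate on the spectrum}

\begin{lemma}
\label{lem:key}
Let $n\ge1$ and $d\ge108n$. For all $\mu\in\Sigma_n$ and $1\le k\le2n$ we have
\[
|q_k(\mu)|\le9^{-k}\,P_\mu\big(\tfrac{35}{36}\big).
\]
\end{lemma}

\begin{proof}
Write $x_0=\frac{35}{36}$. The case $\mu=0$ is trivial, since $q_k(0)=0$.

Suppose that $\mu=a(d-a)$ with $a$ an integer and $1\le a\le3n$.
Euler's integral is
\[
P_\mu(x)=\frac{\Gamma(d)}{\Gamma(a)\Gamma(d-a)}\int_0^1(1-xt)^{-a}\,t^{d-a-1}(1-t)^{a-1}\,dt .
\]
This is the average of a convex function of $t$ against a probability measure with mean $1-\frac ad$.
By Jensen's inequality and the bound $\frac ad\le\frac1{36}$, we have
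\begin{equation}
\label{eqn:lower}
P_\mu(x_0)\ge\Big(1-x_0+\frac{x_0a}d\Big)^{-a}\ge18^a .
\end{equation}
On the other hand, Pfaff's transformation gives
\[
\sum_kq_k(\mu)x^k=(1-x)^a\,{}_2F_1(a,a;d;x)=(1-x)^a\sum_i\frac{(a)_i}{i!}\cdot\frac{(a)_i}{(d)_i}\,x^i .
\]
For $i\le2n$ we have $(a)_i/(d)_i\le(5n/d)^i\le(5/108)^i$.
Since $a$ is an integer, $(1-x)^a$ is a polynomial, and so
\[
9^k|q_k(\mu)|\le\sum_{l=0}^a\binom al9^l\cdot\sum_{i\ge0}\frac{(a)_i}{i!}\Big(\frac5{12}\Big)^i
=10^a\Big(\frac{12}7\Big)^a\le18^a .
\]
Together with (\ref{eqn:lower}), this proves the lemma for such $\mu$.

Suppose now that $\mu\ge\mu_0$, where $\mu_0=3n(d-3n)$.
The coefficients of $P_\mu$ are non-negative, so $p_i(\mu)\le2^iP_\mu(\frac12)$.
By (\ref{eqn:q}),
\begin{equation}
\label{eqn:crude}
|q_k(\mu)|\le3^kP_\mu(\tfrac12).
\end{equation}
The ratios $c_i=p_i(\mu)/p_i(\mu_0)$ form a non-decreasing sequence.
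For $0<x<y<1$ we therefore have
\[
P_\mu(y)P_{\mu_0}(x)-P_\mu(x)P_{\mu_0}(y)
=\sum_{i<l}(c_l-c_i)\,p_i(\mu_0)p_l(\mu_0)\,(x^iy^l-x^ly^i)\ge0 .
\]
Furthermore $p_i(\mu_0)\le(3n)_i/i!$, so $P_{\mu_0}(\frac12)\le2^{3n}$.
Using (\ref{eqn:lower}) with $a=3n$, we find that
\[
\frac{P_\mu(\frac12)}{P_\mu(x_0)}\le\frac{P_{\mu_0}(\frac12)}{P_{\mu_0}(x_0)}\le9^{-3n}=27^{-2n}\le27^{-k}.
\]
Combining this with (\ref{eqn:crude}) completes the proof.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of \autoref{thm:spectral}]
We may assume that $w$ is not an integer.
We may also assume that $w<n$, since otherwise the right hand side of the required inequality exceeds $1$.
Let $n\le k\le2n-1$.
The measure $\nu$ is supported on $\Sigma_n$, so Lemma~\ref{lem:key} and (\ref{eqn:growth}) give
\begin{equation}
\label{eqn:decay}
|\nu(q_k)|\le9^{-k}\,36^w\,\nu(1).
\end{equation}

Apply Lemma~\ref{lem:symmetry} to $Q$ with $c=-w$.
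The resulting linear form satisfies $\Lambda(1)=\nu(1)$ and $|\Lambda(t^k)|=|\nu(q_k)|/\big|\binom wk\big|$.
Since $k>w$, the reflection formula for the gamma function gives
\[
\left|\binom wk\right|=\frac{|\sin\pi w|}\pi\int_0^1s^w(1-s)^{k-w-1}\,ds
\ge\frac{|\sin\pi w|}\pi\Big(\frac89\Big)^k\frac{9^{-w-1}}{w+1}.
\]
For the inequality we have kept only the range $0\le s\le\frac19$.
With (\ref{eqn:decay}), this shows that
\begin{equation}
\label{eqn:Lambda}
|\Lambda(t^k)|\le M\cdot8^{-k},\qquad\text{where }M=\frac{9\pi(w+1)\,324^w}{|\sin\pi w|}\,\nu(1).
\end{equation}

Consider the polynomial
\[
\phi(t)=\frac{(2n-1)!}{(n-1)!^2}\int_0^ts^{n-1}(1-s)^{n-1}\,ds
=\binom{2n-1}n\sum_{i=0}^{n-1}(-1)^i\binom{n-1}i\frac n{n+i}\,t^{n+i}.
\]
It satisfies $\phi(t)+\phi(1-t)=1$, so $\nu(1)=2\Lambda(\phi)$ by Lemma~\ref{lem:symmetry}.
It involves only the powers $t^k$ with $n\le k\le2n-1$.
Using (\ref{eqn:Lambda}) and the bound $\binom{2n-1}n\le4^{n-1}$, we obtain
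\[
\nu(1)\le2\cdot4^{n-1}M\cdot8^{-n}\Big(\frac98\Big)^{n-1}=\frac{4M}9\Big(\frac9{16}\Big)^n .
\]
The theorem follows on substituting the value of $M$ and cancelling the positive number $\nu(1)$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:main}]
If $d<108$ or $w\ge\frac d2$, then $12e^{7w-d/200}>\frac12$ and there is nothing to prove.
Otherwise we pass to a neat congruence subgroup, which has an admissible function of weight $w$ by Lemma~\ref{lem:admissible}.
Let $n=\lfloor d/108\rfloor$.
Then $3n(d-3n)\le\frac{d^2}{36}\le\frac{d^2-1}4$, so the spectrum lies in $\Sigma_n$ by Proposition~\ref{prop:purity}.
Since $2\|w\|\le|\sin\pi w|$, \autoref{thm:spectral} gives
\[
\|w\|\le\frac{32\pi}9\,(w+1)\,324^w\Big(\frac9{16}\Big)^{d/108}.
\]
Finally, $\frac{32\pi}9<12$, $(w+1)324^w\le e^{7w}$ and $\frac1{108}\log\frac{16}9>\frac1{200}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
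If $w$ has denominator $b>1$ then $\|w\|\ge\frac1b$, and the lower bound follows from \autoref{thm:main} by taking logarithms.
For the second assertion, apply Lemma~\ref{lem:poincare} to the translate of the given weight which lies between $2d$ and $2d+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai,
\emph{Smooth compactifications of locally symmetric varieties}, second edition, Cambridge University Press, 2010.

\bibitem{AGIKMS} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W.~Shin,
Local intertwining relations and co-tempered $A$-parameters of classical groups, arXiv:2410.13504.

\bibitem{BC05} N.~Bergeron and L.~Clozel,
\emph{Spectre automorphe des vari\'et\'es hyperboliques et applications topologiques}, Ast\'erisque 303 (2005).

\bibitem{BC13} N.~Bergeron and L.~Clozel,
Quelques cons\'equences des travaux d'Arthur pour le spectre et la topologie des vari\'et\'es hyperboliques, \emph{Invent. Math.} 192 (2013).

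\bibitem{BR} J.~Bernstein and A.~Reznikov,
Subconvexity bounds for triple $L$-functions and representation theory, \emph{Ann. of Math.} 172 (2010).

\bibitem{Bon} J.~Bonifacio,
Bootstrapping closed hyperbolic surfaces, arXiv:2111.13215.

\bibitem{BLS} M.~Burger, J.-S.~Li and P.~Sarnak,
Ramanujan duals and automorphic spectrum, \emph{Bull. Amer. Math. Soc.} 26 (1992).

\bibitem{Fr} E.~Freitag,
\emph{Singular modular forms and theta relations}, Lecture Notes in Mathematics 1487, Springer, 1991.

\bibitem{FH} E.~Freitag and R.~M.~Hill,
Modular forms on $\SU(2,1)$ with weight $\frac13$, arXiv preprint, March 2022.

\bibitem{HD} C.~Halleck-Dub\'e,
The weighted fundamental lemma for non-split groups, arXiv:2611.26750.

\bibitem{Hill} R.~M.~Hill,
Fractional weight multiplier systems on $\SU(d,1)$, arXiv:2108.04538.

\bibitem{Hill26} R.~M.~Hill,
Residual finiteness and cuspidal cohomology of Picard modular surfaces, arXiv:2609.07639.

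\bibitem{KMSW} T.~Kaletha, A.~M\'inguez, S.~W.~Shin and P.-J.~White,
Endoscopic classification of representations: inner forms of unitary groups, arXiv:1409.3731.

\bibitem{KMP} P.~Kravchuk, D.~Maz\'a\v c and S.~Pal,
Automorphic spectra and the conformal bootstrap, arXiv:2111.12716.

\bibitem{Mok} C.~P.~Mok,
Endoscopic classification of representations of quasi-split unitary groups, \emph{Mem. Amer. Math. Soc.} 235 (2015).

\bibitem{Res} H.~L.~Resnikoff,
Automorphic forms of singular weight are singular forms, \emph{Math. Ann.} 215 (1975).

\bibitem{Shin} S.~W.~Shin,
Weak transfer from classical groups to general linear groups, \emph{Essential Number Theory} 3 (2024).

\bibitem{ST} M.~Stover and D.~Toledo,
Residual finiteness for central extensions of arithmetic lattices in $\mathrm{PU}(n,1)$, \emph{Michigan Math. J.} 72 (2022).

\bibitem{Vog} D.~A.~Vogan,
The unitary dual of $\GL(n)$ over an archimedean field, \emph{Invent. Math.} 83 (1986).

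\bibitem{Wal} N.~R.~Wallach,
The analytic continuation of the discrete series I, II, \emph{Trans. Amer. Math. Soc.} 251 (1979).

\end{thebibliography}

\end{document}
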